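# A short proof of the blow up theorem for the prescribed $Q$-curvature equation on $\mathbb S^5$ and $\mathbb S^6$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the blow up theorem of Djadli, Malchiodi and Ould Ahmedou for the prescribed $Q$-curvature equation on $\mathbb S^5$ and $\mathbb S^6$ and for its subcritical approximation. The theorem says that solutions have bounded energy, and that their blow up points are isolated simple and uniformly separated. We deduce all of this from one decay estimate for a bubble of maximal height, which comes from the sign of the interaction term in a Pohozaev identity. As applications we obtain compactness results in both dimensions.

## 1 Introduction

On a Riemannian manifold of dimension $n\ge5$, the Paneitz–Branson operator [13], [1] is a conformally covariant operator of order four, whose zeroth order term defines the $Q$-curvature. On the standard sphere $(\mathbb S^n,h)$, with the convention $\Delta_h=-\operatorname{div}\nabla$, it equals
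$$P_h^n=\Delta_h^2+\tfrac12(n^2-2n-4)\Delta_h+d_n,\qquad d_n=\tfrac1{16}n(n-4)(n^2-4).$$
The quantity $\int vP_h^nv$ is the square of an equivalent norm on $H_2^2(\mathbb S^n)$. The metric $v^{4/(n-4)}h$ has $Q$-curvature $f$ exactly when
$$P_h^nv=\frac{n-4}2\,f\,v^{\frac{n+4}{n-4}},\qquad v>0\quad\text{on }\mathbb S^n.\tag{P}$$

This is the fourth order counterpart of the Nirenberg problem, for which see [2], [10], [16]. To solve it by degree theory one has to know how compactness can fail for sequences of classical solutions of
$$P_h^nv_i=\frac{n-4}2\,f_i\,v_i^{q_i},\qquad v_i>0,\qquad q_i=\frac{n+4}{n-4}-\tau_i,\quad \tau_i\ge0,\quad\tau_i\to0.\tag{1}$$
In dimensions 5 and 6 this question was answered by Djadli, Malchiodi and Ould Ahmedou [4]. Our purpose is to give a simpler proof of their answer.

We first recall some terminology, which goes back to Schoen [15]. Given a stereographic projection $\pi$, set
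$$u_i=H\cdot(v_i\circ\pi^{-1}),\qquad H(y)=\Big(\frac2{1+|y|^2}\Big)^{\frac{n-4}2},\qquad \beta_i=\frac4{q_i-1}.\tag{2}$$

**Definition 1.1** *A point $\bar y$ is a* blow up point *if $u_i(y_i)\to\infty$ for some $y_i\to\bar y$. It is* isolated *if the $y_i$ can be chosen to be local maxima of $u_i$ such that $u_i(y)\le\bar C|y-y_i|^{-\beta_i}$ for $|y-y_i|<\bar r$, with $\bar C,\bar r>0$ independent of $i$. It is* isolated simple *if moreover, for some $\varrho>0$ and all large $i$, the function $r^{\beta_i}\bar u_i(r)$ has exactly one critical point in $(0,\varrho)$. Here $\bar u_i(r)$ is the mean of $u_i$ on $\partial B_r(y_i)$.*

The same words are used for $v_i$ and $\pi^{-1}(\bar y)$. The main result of [4], Theorem 1.5 there, is the following.

**Theorem 1.2** *Let $n=5,6$, let $v_i$ solve (1), and assume*
$$A^{-1}\le f_i\le A,\qquad\|f_i\|_{C^{n-4}(\mathbb S^n)}\le A.\tag{3}$$
*There exist positive constants $\tau_0,C,\delta^*$, depending only on $n$ and $A$, with the following properties.*

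*i) $\|v_i\|_{H_2^2(\mathbb S^n)}\le C$ whenever $\tau_i\le\tau_0$, hence for all large $i$.*

*ii) Along a subsequence, either $\{v_i\}$ is bounded in $L^\infty(\mathbb S^n)$, or all its blow up points are isolated simple and any two of them are at distance at least $\delta^*$.*

The omission of finitely many indices in *i)* is implicit in [4]. It cannot be avoided, since (1) is linear when $q_i=1$.

The proof in [4] follows the scheme of Schoen–Zhang [16] and Y.Y. Li [10]:

- a Harnack inequality is established;
- a rough and then a sharp decay estimate are proved at isolated simple points;
- a second blow up shows that isolated points are simple;
- a selection process and a third blow up show that all points are isolated.

The energy bound comes last. The most economical treatment known to us is that of Jin, Li and Xiong [7], see also [9]. It replaces the differential equation by an integral equation, but keeps this scheme.

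We use the integral equation as in [7], but none of the four steps. We look first at a bubble of maximal height, so that the rescaled solution is bounded on all of $\mathbb R^n$. On a ball centred at its own barycentre, the Pohozaev identity contains an interaction term with a positive kernel. This term bounds the potential of everything that lies outside the ball. A continuity argument in the radius then gives the sharp decay of the bubble up to a fixed distance. In particular
$$\max v_i\cdot\min v_i\le C.$$
This inequality gives the energy bound at once. It also forces all bubbles to have comparable heights, so the same decay estimate applies to each of them. Apart from textbook results, we quote only Lin's classification theorem [12], on which [4] also relies, and the formula for the Green's function of $P_h^n$.

Several of the ideas have precedents. Inequalities of $\sup\times\inf$ type and their use for energy bounds are due to Schoen, see [11]. They were obtained by moving planes or spheres in [3], [11] and, for higher order equations with constant coefficient, in [8]. Controlling the range of influence of a bubble by a Pohozaev identity is central in Druet's work [5], [6]. Pohozaev identities for integral equations are used in [7]. Centre of mass normalizations are classical in the Nirenberg problem [2], and the weighted maximum in Lemma 4.2 is a standard device of $\varepsilon$-regularity theory [14]. Our contribution is the combination described in the previous paragraph.

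The same estimates lead quickly to compactness results of the kind proved in [4].

**Theorem 1.3** *Let $n=5$, let $v_i$ solve (1), and suppose $f_i\to f>0$ in $C^1(\mathbb S^5)$. Along a subsequence, either $\{v_i\}$ is bounded in $L^\infty$ or it has exactly one blow up point.*

For distinct critical points $\xi^1,\dots,\xi^k$ of a positive $f\in C^2(\mathbb S^6)$, let $\rho(\xi^1,\dots,\xi^k)$ be the least eigenvalue of the matrix
$$\mathcal M_{jj}=\frac{\Delta_hf(\xi^j)}{f(\xi^j)^{3/2}},\qquad\mathcal M_{jl}=-\frac{60}{|\xi^j-\xi^l|^2\,\big(f(\xi^j)f(\xi^l)\big)^{1/4}}\quad(j\ne l).\tag{4}$$
Here and below, distances on $\mathbb S^n$ are measured in $\mathbb R^{n+1}$.

**Theorem 1.4** *Let $n=5,6$, and let $f\in C^2(\mathbb S^n)$ be positive, with $\Delta_hf\neq0$ at every critical point. If $n=6$, assume also that $\rho(\xi^1,\dots,\xi^k)\ne0$ for any distinct critical points at which $\Delta_hf>0$. Then for $\alpha\in(0,1)$ there is $C$ such that all solutions of (P) satisfy*
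$$C^{-1}\le v\le C,\qquad\|v\|_{C^{4,\alpha}(\mathbb S^n)}\le C.$$
*The constant is uniform over a $C^2$ neighbourhood of $f$.*

These two statements correspond to Theorems 1.6 and 1.7 and to the a priori bound in Theorem 1.9 of [4], with two corrections explained in Remark 3.2. We do not revisit the degree computations by which [4] passes from a priori bounds to existence.

The paper is arranged as follows. Section 2 contains the decay estimate. Theorem 1.2 is proved in Subsection 3.1, and Theorems 1.3 and 1.4 in Subsection 3.2. The Appendix contains two elementary tools, proved independently of the rest.

## 2 Estimates for a bubble of maximal height

From now on $n\in\{5,6\}$, $m=n-4$, $p=\frac{n+4}{n-4}$ and $0\le\tau_i\le1$. Then
$$mq_i\ge8,\qquad m(q_i+1)\ge n+4,\qquad\beta_i\le\tfrac23m.\tag{5}$$
We write $B_r=B_r(0)$ and $\gamma_n=2(n-2)(n-4)|\mathbb S^{n-1}|$, so that $\Delta^2|x|^{-m}=\gamma_n\delta_0$.

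In this section $L\ge1$ is fixed, $\varepsilon_i\to0^+$, $\tau_i\to0$, and $w_i\in C^4(\mathbb R^n)$ are positive solutions of
$$w_i(x)=\int_{\mathbb R^n}\frac{d\mu_i(y)}{|x-y|^m},\qquad d\mu_i=K_i\,w_i^{q_i}\,dy,\tag{6}$$
where $K_i\in C^m(\mathbb R^n)$. We assume
$$\begin{cases}w_i(0)=1,\quad w_i\le L,\quad0<K_i\le L&\text{in }\mathbb R^n,\\ K_i\ge L^{-1},\quad|\nabla^jK_i|\le L\varepsilon_i^j\quad(1\le j\le m)&\text{in }B_{1/\varepsilon_i}.\end{cases}\tag{7}$$
Let $\bar w_i(r)$ be the mean of $w_i$ on $\partial B_r$, and define the tail
$$T_i(r)=\int_{|y|\ge r}|y|^{-m}\,d\mu_i(y).$$

**Proposition 2.1** *There exist $\Lambda,C>0$ and $\delta,\varrho\in(0,1)$, depending only on $n$ and $L$, such that for large $i$:*

*a) $w_i(x)\le\Lambda(1+|x|)^{-m}$ for $|x|\le\delta/\varepsilon_i$;*

*b) $\tau_i\le C\varepsilon_i^m$;*

*c) if $\nabla w_i(0)=0$, then $r^{\beta_i}\bar w_i(r)$ has exactly one critical point in $(0,\varrho/\varepsilon_i)$.*

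The proof uses two lemmas. The first is the usual identification of the profile. It rests on Lin's theorem [12]: for $n\ge5$ and $c>0$, every positive smooth solution of $\Delta^2U=cU^p$ in $\mathbb R^n$ has the form
$$U(x)=U(z)\,(1+b|x-z|^2)^{-m/2},\qquad b>0,\quad 16\,d_n\,b^2=c\,U(z)^{p-1}.\tag{8}$$

**Lemma 2.2** *Along a subsequence, $K_i$ converges locally uniformly to a constant $\kappa$, and $w_i\to U$ in $C^2_{loc}(\mathbb R^n)$, where $U$ is given by (8) with $c=\gamma_n\kappa$. For some $C_0=C_0(n,L)$,*
$$C_0^{-1}\le b\le C_0,\qquad C_0^{-1}\le(1+|x|)^mU(x)\le C_0,\qquad\kappa\int_{\mathbb R^n}U^p\le C_0.$$

PROOF By (6), $\Delta^2w_i=\gamma_nK_iw_i^{q_i}$. By (7) and interior elliptic estimates, $\{w_i\}$ is bounded in $W^{4,s}_{loc}$ for every $s<\infty$. So a subsequence converges in $C^2_{loc}$ to a solution $U\ge0$ of $\Delta^2U=\gamma_n\kappa U^p$, with $U(0)=1$ and $\kappa\in[L^{-1},L]$.

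Fatou's lemma in (6) shows that $U>0$. Hence $U$ is smooth and Lin's theorem applies. Since $1\le U(z)\le L$, formula (8) bounds $b$ from above and below, and then $U(0)=1$ bounds $|z|$. The estimates follow. ∎

For the rest of the section we work along this subsequence. Nothing is lost, because the constants in Proposition 2.1 will depend only on $n$ and $L$. If a conclusion failed for infinitely many $i$, we could extract the subsequence from those indices.

The second lemma says that decay inside a ball forces the tail to be small.

**Lemma 2.3** *For every $\Lambda\ge1$ there is $C_\Lambda=C(n,L,\Lambda)$ such that the following holds for all large $i$. If $C_\Lambda\le r\le1/\varepsilon_i$ and $w_i\le\Lambda(1+|x|)^{-m}$ in $B_r$, then*
$$\tau_i+T_i(r/2)\le C_\Lambda\,(\varepsilon_i^m+r^{-4}).$$

PROOF We drop the index $i$ and let constants depend on $n,L,\Lambda$. By (5) and Lemma 2.2,
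$$w^{q+1}\le C(1+|x|)^{-n-4}\ \text{ in }B_r,\qquad w\ge c>0\ \text{ in }B_1.\tag{9}$$

We first choose a ball. Let $r\ge8$ and $|a|\le r/8$, so that $B_1\subset B_{r/4}(a)\subset B_{r/2}$. The barycentre of $w^{q+1}dx$ on $B_{r/4}(a)$ depends continuously on $a$, and by (9) its norm is at most a constant $C_1$. If $r\ge8C_1$, Brouwer's theorem applied on $\overline B_{r/8}$ gives a point $a$ such that
$$|a|\le C_1,\qquad\int_B(x-a)\,w^{q+1}dx=0,\qquad\text{where }B=B_{r/4}(a).\tag{10}$$

We apply the Pohozaev identity (Proposition 4.1) to this ball and its centre:
$$\frac{m\tau}2\int_BKw^{q+1}+\frac{m(q+1)}2\int_B\int_{\mathbb R^n\setminus B}\frac{|y-a|^2-|x-a|^2}{|x-y|^{m+2}}\,d\mu(y)\,d\mu(x)$$
$$=\frac r4\int_{\partial B}Kw^{q+1}-\int_B(x-a)\cdot\nabla K\;w^{q+1}.$$

On the left, the first term is at least $c\tau$. In the second term *the kernel is nonnegative*, since $|x-a|<r/4\le|y-a|$. For $x\in B_1$ and $|y|\ge r/2$ we have
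$$|y-a|\ge\tfrac34|y|,\qquad|x-a|\le\tfrac12|y|,\qquad|x-y|\le2|y|,$$
so the kernel is at least $c|y|^{-m}$ there. Since $\mu(B_1)\ge c$, the left hand side is at least $c\,(\tau+T(r/2))$.

On the right, $|x|\ge r/8$ on $\partial B$, so the boundary term is at most $Cr^{-4}$ by (9). If $m=1$, the last term is $O(\varepsilon)$ by (7) and (9). If $m=2$, (10) allows us to replace $\nabla K(x)$ by $\nabla K(x)-\nabla K(a)$. The last term is then bounded in absolute value by
$$L\varepsilon^2\int_B|x-a|^2w^{q+1}\le C\varepsilon^2.$$
The lemma follows. ∎

PROOF OF PROPOSITION 2.1 *a)* Set $\Lambda=3\cdot24^m(C_0+2)$. Let $\eta=\eta(n,L)\le1$ be the constant of Lemma 4.2, and choose $\delta\in(0,1)$ with $C_\Lambda\delta^m\le\eta/(8L)$. Let $r_i$ be the largest $r\le\delta/\varepsilon_i$ such that $w_i\le\Lambda(1+|x|)^{-m}$ on $\overline B_r$. Since $\Lambda>C_0$, Lemma 2.2 gives $r_i\to\infty$.

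On $B_{r_i}$ we have $w_i^{q_i}\le C(1+|x|)^{-8}$, which is integrable on $\mathbb R^n$. Hence $\mu_i(B_{r_i})\to\kappa\int U^p$ by dominated convergence. Together with Lemma 2.3 this gives, for large $i$,
$$\mu_i(B_{r_i})\le C_0+1,\qquad r_i^m\,T_i(r_i/2)\le C_\Lambda(\delta^m+r_i^{m-4})\le\frac\eta{4L}.\tag{11}$$

Let $|x_0|=r_i$. The ball $B_{r_i/2}(x_0)$ lies in $\{r_i/2<|y|<2r_i\}$, so
$$\mu_i\big(B_{r_i/2}(x_0)\big)\le(2r_i)^m\,T_i(r_i/2)\le\eta/L.$$
As $w_i\le L$, Lemma 4.2 applies to this ball. Using $\frac12r_i+|y-x_0|\ge\frac12\max\{r_i,|y|\}$, we get
$$w_i(x_0)\le2\cdot12^m\big(r_i^{-m}\mu_i(B_{r_i})+T_i(r_i)\big).$$
By (11), $(1+r_i)^mw_i(x_0)\le2\cdot24^m(C_0+2)<\Lambda$. The inequality defining $r_i$ is therefore strict on $\partial B_{r_i}$, which forces $r_i=\delta/\varepsilon_i$.

*b)* Apply Lemma 2.3 with $r=\delta/\varepsilon_i$.

*c)* We must count the positive zeros of $g_i(r)=r\bar w_i'(r)+\beta_i\bar w_i(r)$. Fix $r\ge4$, and split the potential (6) into the parts generated inside and outside $B_{r/4}$.

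For $|x|=r$ and $|y|\le r/4$,
$$\frac{x\cdot(x-y)}{|x-y|^2}=\frac12+\frac{|x|^2-|y|^2}{2|x-y|^2}\ge\frac12+\frac{|x|-|y|}{2(|x|+|y|)}\ge\frac45.$$
By (5) it follows that $(x\cdot\nabla_x+\beta_i)|x-y|^{-m}\le-\frac2{15}m|x-y|^{-m}$. Since $\mu_i(B_1)\ge c$, the inner part contributes at most $-cr^{-m}$ to $g_i(r)$.

The outer part is superharmonic, because $m\le n-2$. Its spherical means are therefore nonincreasing, and bounded by its value $T_i(r/4)$ at the origin. Using *a)* and Lemma 2.3 we obtain
$$g_i(r)\le-c\,r^{-m}+\beta_iT_i(r/4)\le-c\,r^{-m}+C(\varepsilon_i^m+r^{-4})$$
for $\max\{4,2C_\Lambda\}\le r\le\delta/\varepsilon_i$. So there are $R>C_0^{1/2}$ and $\varrho<\delta$, depending only on $n$ and $L$, such that $g_i<0$ on $[R,\varrho/\varepsilon_i]$.

Finally, $\nabla w_i(0)=0$ gives $z=0$ in (8). Hence
$$g_i(r)\to\frac m2\,(1-br^2)(1+br^2)^{-\frac m2-1}\qquad\text{in }C^1([0,R]).$$
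The limit has a single zero, which is simple and lies in $(0,R)$. Thus $g_i$ has exactly one zero in $[0,R]$ for large $i$, and it is positive. ∎

## 3 Applications

### 3.1 A priori estimates on $\mathbb S^5$ and $\mathbb S^6$

The Green's function of $P_h^n$ is $\gamma_n^{-1}|\xi-\zeta|^{-m}$, see [7, Section 1.1]. So (1) reads
$$v_i(\xi)=\int_{\mathbb S^n}\frac{d\nu_i(\zeta)}{|\xi-\zeta|^m},\qquad d\nu_i=\frac m{2\gamma_n}f_i\,v_i^{q_i}\,dv(h).\tag{12}$$
In stereographic coordinates, $|\pi^{-1}x-\pi^{-1}y|^m=H(x)H(y)|x-y|^m$ and $dv(h)=H^{p+1}dy$. With the notation (2), equation (12) becomes
$$u_i(x)=\int_{\mathbb R^n}\frac{F_i(y)\,u_i(y)^{q_i}}{|x-y|^m}\,dy,\qquad F_i=\frac m{2\gamma_n}(f_i\circ\pi^{-1})H^{\tau_i}.\tag{13}$$
We write $M_i=\max v_i$.

**Lemma 3.1** *Assume (1), (3) and $M_i\to\infty$, and let $\ell\ge1$. For each $i$ choose a stereographic projection and a point $y_i$ with $|y_i|\le\ell$ and $u_i(y_i)\ge M_i/\ell$. There are $C>0$ and $\delta\in(0,1)$, depending only on $n,A,\ell$, such that for large $i$*
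$$u_i(y)\le C\,M_i^{-1}|y-y_i|^{-m}\qquad\text{for }0<|y-y_i|\le\delta.\tag{14}$$
*If the projection is fixed and the $y_i$ are local maxima converging to $\bar y$, then $\bar y$ is an isolated simple blow up point.*

PROOF Set
$$\varepsilon_i=u_i(y_i)^{-1/\beta_i},\qquad w_i(x)=\frac{u_i(y_i+\varepsilon_ix)}{u_i(y_i)},\qquad K_i(x)=F_i(y_i+\varepsilon_ix).$$
Then (13) turns into (6). Since $H\le2$, we have $w_i\le2\ell$ on $\mathbb R^n$, and (7) holds with $L=L(n,A,\ell)$.

By Proposition 2.1 *b)*, $\varepsilon_i^{\tau_i}\to1$. Therefore $u_i(y_i)^{\tau_i}\to1$, and
$$\varepsilon_i^m\,u_i(y_i)^2=u_i(y_i)^{m\tau_i/4}\to1.\tag{15}$$
Proposition 2.1 *a)* gives $u_i(y)\le\Lambda u_i(y_i)\varepsilon_i^m|y-y_i|^{-m}$ for $|y-y_i|\le\delta$, and (14) follows.

Since $\beta_i\le m$, we also have $|y-y_i|^{\beta_i}u_i(y)=|x|^{\beta_i}w_i(x)\le\Lambda$ in the same ball. So in the last assertion $\bar y$ is isolated, and it is simple by Proposition 2.1 *c)*. ∎

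PROOF OF THEOREM 1.2 Suppose that $M_i\to\infty$. In Steps 1–3, constants depend only on $n$ and $A$, and $i$ is large.

**Step 1: the energy bound.** Choose the projection which sends a maximum point of $v_i$ to the origin, and apply Lemma 3.1 with $y_i=0$ and $\ell=1$. Evaluating (14) at $|y|=\delta$ gives $\min v_i\le C/M_i$. Since $|\xi-\zeta|\le2$ in (12),
$$\nu_i(\mathbb S^n)\le2^m\min v_i\le C/M_i.\tag{16}$$
Consequently
$$\int_{\mathbb S^n}v_iP_h^nv_i=\gamma_n\int_{\mathbb S^n}v_i\,d\nu_i\le\gamma_nM_i\,\nu_i(\mathbb S^n)\le C.$$
This proves *i)*. Indeed, if *i)* were false there would be solutions with $f_i$ satisfying (3), $\tau_i\to0$ and $\|v_i\|_{H_2^2}\to\infty$. The equation would force $M_i\to\infty$, contradicting the last inequality.

For *ii)*, either a subsequence of $\{M_i\}$ is bounded or $M_i\to\infty$. We continue with the second case.

**Step 2: all bubbles have comparable heights.** For $\theta\in(0,1)$ let $E_i=\{v_i\ge\theta M_i\}$. Given $\xi\notin E_i$, put $r=\operatorname{dist}(\xi,E_i)$ and $\sigma_i=1-m\tau_i/4\in[\frac12,1]$. By (16),
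$$\nu_i(B_r(\xi))\Big(\sup_{B_r(\xi)}v_i\Big)^{\sigma_i}\le CM_i^{-1}(\theta M_i)^{\sigma_i}\le C\theta^{1/2}.$$
Fix $\theta=\theta(n,A)$ so small that Lemma 4.2 applies to (12). Using (16) again, we get
$$v_i(\xi)\le C\,M_i^{-1}\operatorname{dist}(\xi,E_i)^{-m}.\tag{17}$$

**Step 3: separation.** Along a subsequence, the nonempty compact sets $E_i$ converge in the Hausdorff distance to a compact set $\mathcal S$. Every point of $\mathcal S$ is a blow up point. By (17), $v_i\to0$ locally uniformly outside $\mathcal S$, so there are no others.

Let $\xi\in\mathcal S$, and take $\xi_i\in E_i$ with $\xi_i\to\xi$. Project from $-\xi$ and set $y_i=\pi(\xi_i)$. Then $y_i\to0$ and $u_i(y_i)\ge\theta M_i$. By Lemma 3.1 with $\ell=1/\theta$, we have $u_i\to0$ locally uniformly in $B_\delta\setminus\{0\}$, where $\delta=\delta(n,A)$. Thus $\xi$ is the only point of $\mathcal S$ in the cap $\pi^{-1}(B_\delta)$. This gives $\delta^*$, and shows that $\mathcal S$ is finite.

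**Step 4: simplicity.** Let $\xi\in\mathcal S$, let $\pi$ be any projection whose pole is not $\xi$, and put $\bar y=\pi(\xi)$. Take a closed ball centred at $\bar y$ containing no other blow up point, and let $y_i$ maximize $u_i$ on it. With $\xi_i$ as in Step 3,
$$u_i(y_i)\ge u_i(\pi(\xi_i))\ge cM_i$$
for some $c>0$ independent of $i$. By (17), $y_i\to\bar y$, so $y_i$ is a local maximum for large $i$. Lemma 3.1 shows that $\bar y$ is isolated simple. ∎

### 3.2 Compactness results on $\mathbb S^5$ and $\mathbb S^6$

Suppose that $f_i\to f>0$ in $C^m(\mathbb S^n)$ and $M_i\to\infty$, and write $\mathcal S=\{\xi^1,\dots,\xi^k\}$. We pass to subsequences freely. By (16) and (17), $M_i\nu_i$ converges weakly to a measure $\sum_l\lambda_l\delta_{\xi^l}$.

Fix $j$, project from $-\xi^j$, and let $y_i\to0$ be the maxima of Step 4. In the notation of Lemma 3.1,
$$w_i\to U=(1+b|x|^2)^{-m/2},\qquad 16\,d_nb^2=\tfrac m2f(\xi^j),\qquad M_i/u_i(y_i)\to t\in(0,\infty).$$
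By (15), $M_i^2\varepsilon_i^m\to t^2$.

Let $D_i$ be the ball (10) for $r=\delta/\varepsilon_i$, read in the variable $y=y_i+\varepsilon_ix$. It has radius $\delta/4$, and its centre $a_i$ is the barycentre of $u_i^{q_i+1}$ on $D_i$. Dominated convergence and the symmetry of $U$ give $a_i-y_i=o(\varepsilon_i)$. Let $d\tilde\mu_i=F_iu_i^{q_i}dy$, which corresponds to $H^{-1}d\nu_i$. Rescaling, we find $M_i\tilde\mu_i(D_i)\to t\kappa\int U^p=tb^{-m/2}$. Therefore
$$\lambda_j=t\,(2/b)^{m/2}>0.\tag{18}$$

On $\partial D_i$ we have $u_i^{q_i+1}=O(M_i^{-q_i-1})=O(\varepsilon_i^n)$. So Proposition 4.1, applied to (13), gives
$$\frac{m\tau_i}2\int_{D_i}F_iu_i^{q_i+1}+\frac{m(q_i+1)}2\,I_i=R_i+O(\varepsilon_i^n),\tag{19}$$
where
$$I_i=\int_{D_i}\int_{\mathbb R^n\setminus D_i}\Gamma_{a_i}(x,y)\,d\tilde\mu_i(y)\,d\tilde\mu_i(x),\qquad R_i=-\int_{D_i}(y-a_i)\cdot\nabla F_i\;u_i^{q_i+1}.$$

Outside $D_i$ and a small fixed neighbourhood of the other blow up points, (17) shows that the density of $\tilde\mu_i$ is $O(M_i^{-q_i}(1+|y|)^{-8})$. By (23), this region contributes $O(\varepsilon_i^n)$ to $I_i$. Near the other blow up points, $H(y)^{-1}\Gamma_a(x,y)$ is continuous on the sphere, the pole included. For $x=a=0$ it equals $H(0)|\xi^j-\pi^{-1}y|^{-m}$. Hence
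$$M_i^2I_i\to\sum_{l\ne j}\frac{\lambda_j\lambda_l}{|\xi^j-\xi^l|^m},\qquad\text{and}\quad I_i=O(\varepsilon_i^n)\ \text{ if }k=1.\tag{20}$$

In $R_i$ we may subtract $\nabla F_i(a_i)$ from $\nabla F_i$. Rescaling and dominated convergence then give $R_i=o(\varepsilon_i)$. If $f_i\to f$ in $C^2$, then, since $h=4|dy|^2$ to first order at the origin, they give
$$\varepsilon_i^{-2}R_i\to\frac{2m}{n\gamma_n}\,\Delta_hf(\xi^j)\int_{\mathbb R^n}|x|^2U^{p+1}.\tag{21}$$

Finally, (19) remains true when $a_i$ is replaced by any fixed $e\in\mathbb R^n$. All terms other than $R_i$ then tend to zero, while $R_i$ tends to a positive multiple of $e\cdot\nabla(f\circ\pi^{-1})(0)$. So $\nabla f(\xi^j)=0$.

PROOF OF THEOREM 1.3 Here $m=1$, so the right hand side of (19) is $o(\varepsilon_i)=o(M_i^{-2})$. If $k\ge2$, the left hand side is at least $cM_i^{-2}$ by (18) and (20). Hence $k=1$. ∎

PROOF OF THEOREM 1.4 Suppose that $f_i\to f$ in $C^2$, $\tau_i=0$ and $M_i\to\infty$. If $k=1$, then (19)–(21) give $\Delta_hf(\xi^1)=0$, which is excluded. So $k\ge2$, and $n=6$ by Theorem 1.3.

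In this case $384\,b^2=f(\xi^j)$, and the limit in (21) equals $\Delta_hf(\xi^j)/(960\,b^4)$. Multiplying (19) by $M_i^2$ and using (18) and (20), we obtain
$$\frac{\Delta_hf(\xi^j)}{f(\xi^j)}\,\lambda_j=60\sum_{l\ne j}\frac{\lambda_l}{|\xi^j-\xi^l|^2},\qquad j=1,\dots,k.\tag{22}$$
Thus $\Delta_hf(\xi^j)>0$ for all $j$, and the positive vector $(f(\xi^j)^{1/4}\lambda_j)_j$ lies in the kernel of $\mathcal M$. The off-diagonal entries of $\mathcal M$ are negative, so the Perron–Frobenius theorem gives $\rho(\xi^1,\dots,\xi^k)=0$. This is also excluded, and the upper bound follows.

Elliptic estimates now bound $v$ in $C^{4,\alpha}$. By (12), $\max v\le C(\max v)^p$, so $\max v\ge c$. With the $C^1$ bound this gives $\int v^p\ge c$, and then $\min v\ge c$ by (12). ∎

**Remark 3.2** In the arXiv version of [4], Theorem 1.3 is stated assuming only (3). Also, the off-diagonal entries of the matrix there are half of those in (4), whose normalization agrees with [9]. The following example explains both changes.

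For $N\in\mathbb S^n$ and $\lambda\ge1$, let
$$\phi_\pm(\xi)=\big(4\lambda^{-2}+(1-\lambda^{-2})|\xi\mp N|^2\big)^{1/2}.$$
The standard bubbles $V_\pm=(4/\lambda)^{m/2}\phi_\pm^{-m}$ satisfy $P_h^nV_\pm=d_nV_\pm^p$. So $V_++V_-$ solves (P) with
$$f_\lambda=\frac{2d_n}m\cdot\frac{\phi_+^{n+4}+\phi_-^{n+4}}{(\phi_+^m+\phi_-^m)^p},$$
and it blows up at both $N$ and $-N$ as $\lambda\to\infty$.

The functions $\phi_\pm$ are smooth and $1$-Lipschitz, and $4\le\phi_+^2+\phi_-^2\le8$. Hence, for $n=5$, the $f_\lambda$ satisfy (3) although there are two blow up points. For $n=6$, $f_\lambda$ converges smoothly to a function $f$ with $\Delta_hf(\pm N)=15f(\pm N)$, which confirms the constant in (22).

## 4 Appendix

In both subsections $q=p-\tau$ with $0\le\tau\le1$, and $w$ is a bounded positive $C^1$ function satisfying
$$w(x)=\int\frac{d\mu(y)}{|x-y|^m},\qquad d\mu=Kw^q\,dy,\qquad0\le K\le L.$$

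### 4.1 A Pohozaev-type identity

For $a,x,y\in\mathbb R^n$ set
$$\Gamma_a(x,y)=\frac{|y-a|^2-|x-a|^2}{|x-y|^{m+2}}=\frac1{|x-y|^m}-\frac{2(x-a)\cdot(x-y)}{|x-y|^{m+2}}.\tag{23}$$

**Proposition 4.1** *Let $w$ be as above on $\mathbb R^n$, and let $a\in\mathbb R^n$. Let $B$ be a ball with outer normal $\mathbf n$, and assume $K\in C^1(\overline B)$. Then*
$$\frac{m\tau}2\int_BKw^{q+1}+\frac{m(q+1)}2\int_B\int_{\mathbb R^n\setminus B}\Gamma_a(x,y)\,d\mu(y)\,d\mu(x)$$
$$=\int_{\partial B}(x-a)\cdot\mathbf n\;Kw^{q+1}-\int_B(x-a)\cdot\nabla K\;w^{q+1}.$$

PROOF The density of $\mu$ is bounded, $m+1<n$, and $\int|y|^{-m}d\mu=w(0)<\infty$. So we may differentiate under the integral sign, and all integrals below converge absolutely. By (23),
$$(x-a)\cdot\nabla w(x)+\frac m2w(x)=\frac m2\int_{\mathbb R^n}\Gamma_a(x,y)\,d\mu(y).$$
Integrate this over $B$ against $(q+1)\,d\mu(x)$. On the right, the contribution of $B\times B$ vanishes because $\Gamma_a$ is antisymmetric. The left hand side becomes
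$$\int_BK\,(x-a)\cdot\nabla(w^{q+1})+\frac{m(q+1)}2\int_BKw^{q+1}.$$
Integrating by parts and using $\frac{m(q+1)}2-n=-\frac{m\tau}2$ gives the identity. ∎

### 4.2 A mean value inequality

**Lemma 4.2** *Let $w$ be as above on $\mathbb R^n$ or on $\mathbb S^n$, and put $\sigma=1-m\tau/4\in[\frac12,1]$. There is $\eta=\eta(n,L)\in(0,1]$ such that, if*
$$\mu(B_r(x_0))\Big(\sup_{B_r(x_0)}w\Big)^\sigma\le\eta,$$
*then*
$$w(x_0)\le2\cdot6^m\int\frac{d\mu(y)}{(r+|y-x_0|)^m}.$$

PROOF Call the last integral $J$. Let $x_1$ maximize $(r-|x-x_0|)^mw(x)$ over $|x-x_0|\le r$. Put $W=w(x_1)$ and $2d=r-|x_1-x_0|>0$. Then
$$r^mw(x_0)\le(2d)^mW,\qquad w\le2^mW\ \text{ on }B_d(x_1)\subset B_r(x_0).$$

If $|y-x_1|\ge d$, then $r+|y-x_0|\le2r+|y-x_1|\le(3r/d)|y-x_1|$. So these points contribute at most $(3r/d)^mJ$ to the integral representing $w(x_1)$.

For any $s>0$, splitting $B_d(x_1)$ at $|y-x_1|=s$ gives
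$$\int_{B_d(x_1)}\frac{d\mu(y)}{|x_1-y|^m}\le C(n)L\,s^4W^q+s^{-m}\mu(B_r(x_0)).$$
Take $s=tW^{-(q-1)/4}$ with $t>0$. Since $m(q-1)/4=1+\sigma$, the right hand side is at most $\big(C(n)Lt^4+t^{-m}\eta\big)W$. Choosing first $t$ and then $\eta$ small, we make this at most $W/2$.

Hence $W\le2(3r/d)^mJ$, and $w(x_0)\le(2d/r)^mW\le2\cdot6^mJ$. ∎
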